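\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\begin{document}

\title{A short proof of the Elsholtz--Harper theorem\\ on additive decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elsholtz and Harper proved, under general conditions, that if a subset of $[1,x]$ with restricted prime factors is a sumset, then both summands have roughly $\sqrt{x}$ elements. We prove this under weaker hypotheses by two short second moment calculations, quoting no sieve theorem. The same calculations show that the smooth numbers are not a ternary sumset, without the Bombieri--Vinogradov theorem for smooth numbers.
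\end{abstract}

\section{Introduction}

The following notion goes back to Ostmann \cite{Ostmann}.

\begin{definition}
For sets of positive integers, write $\cS\sim\cA+\cB$ if $\cS$ differs from $\{a+b:a\in\cA,\ b\in\cB\}$ in only finitely many elements. The set $\cS$ is \emph{asymptotically additively irreducible} if this never happens with $\#\cA,\#\cB\geq2$.
\end{definition}

Ostmann conjectured that the primes are irreducible in this sense. Elsholtz \cite{Elsholtz} combined the large and larger sieves to show that in any decomposition of the primes the counting functions $\cA(x):=\#(\cA\cap[1,x])$ and $\cB(x)$ are $x^{1/2+o(1)}$, and that three summands are impossible. The bounds were sharpened by Elsholtz and Harper \cite{EH} and by Leonetti \cite{Leonetti}, and a proof of the conjecture has been announced by OpenAI \cite{OpenAI}.

An integer is \emph{$y$-smooth} if it has no prime factor above $y$. Let $\cS_{f(n)}$ consist of those $n$ that are $f(n)$-smooth.

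\begin{conjecture}[S\'ark\"ozy \cite{Sarkozy}]
For each $0<\epsilon<1$, the set $\cS_{n^\epsilon}$ is asymptotically additively irreducible.
\end{conjecture}

Elsholtz and Harper settled the ternary version for small $\epsilon$. They deduced it from their main result \cite[Theorem 4.1]{EH}, a square root bound for the summands of a general set with restricted prime factors. Their proof uses the larger sieve to show that $\cA$ occupies many residue classes. This information passes, through a comparison inequality for multiplicative functions, into the large sieve and Selberg's sieve. The application to smooth numbers also needs a Bombieri--Vinogradov theorem of Harper \cite{Harper} and local estimates for the number of smooth numbers. Our purpose is to give a proof that quotes none of these results.

\vspace{12pt}
Three changes make this possible. First, we count the elements of $\cA$ modulo $p$ with multiplicity, so that no inverse sieve argument is needed. Second, when working inside the target set we add together translates of one fixed weight, in place of a sieve whose dimension grows with $\#\cA$. Third, we test a decomposition of the smooth numbers against a random product $uv$, which is much easier to study than a random smooth number.

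Several ideas are borrowed. From \cite{EH} we keep the division according to the size of $\cA$, the use of two primes near $x^{1/4}$, the idea of working inside the target set, and the passage from two summands to three. Our weights are of Selberg's type. Proposition \ref{interval} is a version of the arithmetic large sieve, and it is classical that this can be proved with such weights and with Fej\'er's kernel; see \cite{Montgomery,Motohashi}. Counting congruent pairs is the idea behind Gallagher's larger sieve \cite{Gallagher}, and is used directly in \cite{GH} and \cite[Section 2]{OpenAI}. The closest precedent for Corollary \ref{large} is \cite[Lemma 3.1]{Leonetti}, which treats the primes by a mean square over pairs of prime moduli, using occupied classes and the large sieve inequality. Finally, replacing smooth numbers by products and estimating these by characters is a familiar device; compare \cite{BP} and \cite[Theorem 0]{BFI}.

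\section{Announcement of results}

\subsection{General sets with restricted prime factors}

The main result is Theorem \ref{general}, which we state in section \ref{sec:general} because it takes some notation. It contains \cite[Theorem 4.1]{EH} in full, and asks for less. In particular, the distribution hypothesis in \cite{EH} weights the error to modulus $d$ by $(3K)^{\omega(d)}$, where $\omega(d)$ counts the prime factors of $d$ and $K\geq1000\log^2x$. We need only the weight $3^{\omega(d)}$.

The reason is as follows. If $\#\cA=k$, then $\cA+\cB$ is covered by $k$ translates of $\cB$, so we only need a saving that is linear in $k$. We shall construct a function that takes a large constant value $H$ on $\cA+\cB$. Its translates have mean about $0$ and variance at most about $H$, and they are nearly uncorrelated. A sum of $k-1$ translates therefore equals $(k-1)H$ with probability $O(1/kH)$. Only two translates interact at a time, so the number of residue classes involved does not grow like $k^{\omega(d)}$.

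\subsection{Sets of smooth numbers}

\begin{theorem}\label{smooth}
Let $\cS$ be a set of positive integers such that, for all large $n$,
\[
n\text{ is $(\log n)^{250}$-smooth}\ \Longrightarrow\ n\in\cS\ \Longrightarrow\ n\text{ is $n^{1/100}$-smooth}.
\]
If $\cS\sim\cA+\cB$ with $\#\cA,\#\cB\geq2$, then $\max(\cA(x),\cB(x))\ll\sqrt{x}\log^4x$.
\end{theorem}

\begin{corollary}\label{ternary}
No such set satisfies $\cS\sim\cA+\cB+\cC$ with $\#\cA,\#\cB,\#\cC\geq2$.
\end{corollary}

Taking $\cS=\cS_{f(n)}$ with $\log^{250}n\leq f(n)\leq n^{1/100}$ gives \cite[Theorem 2.1 and Corollary 2.2]{EH}, with explicit exponents and without their monotonicity and growth conditions on $f$.

\section{Some background}

\subsection{An equidistributed weight}

\begin{lemma}\label{fejer}
For every $x\geq1$ there is a function $w:\Z\to[0,\infty)$ such that $w(n)\geq1/(3x)$ for $0\leq n\leq x$, and
\[
\sum_{n\equiv b \bmod d}w(n)=\frac1d\qquad\text{for all integers $b$ and $1\leq d\leq x$}.
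\]
\end{lemma}

\begin{proof}
Put $V(t)=(\sin(\pi t)/\pi t)^2$ and $w(t)=x^{-1}V(t/x-1/2)$. On $[0,x]$ we have $w\geq4/(\pi^2x)>1/(3x)$. The Fourier transform of $w$ is $e^{-\pi ix\xi}\max(0,1-x|\xi|)$, which vanishes at the non-zero multiples of $1/d$. Poisson summation now gives the identity.
\end{proof}

Thus, if $g$ has a period at most $x$, then $\sum_n w(n)g(n)$ is exactly the mean of $g$ over that period.

\subsection{Primes dividing differences}

Let $\cA\subseteq[0,x]$ consist of $k$ integers, and put
\[
r(p):=\#\{(a,a')\in\cA^2:a\equiv a'\bmod p\}.
\]
Call a prime \emph{exceptional} if it divides the difference of two distinct elements of $\cA$. For all other primes, $r(p)=k$. There are at most $k^2/2$ positive differences, each with at most $2\log x$ prime factors, so
\begin{equation}\label{exceptional}
\sum_{p\geq z,\ p\text{ exceptional}}\frac1p\leq\frac{k^2\log x}{z}.
\end{equation}

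\subsection{A sumset inequality}

The next lemma is used only for Corollary \ref{ternary}. Both it and its proof are due to Gyarmati, Matolcsi and Ruzsa \cite{GMR}.

\begin{lemma}\label{ruzsa}
Finite sets of integers satisfy
\[
\bigl(\#(\cA+\cB+\cC)\bigr)^2\leq\#(\cA+\cB)\,\#(\cA+\cC)\,\#(\cB+\cC).
\]
\end{lemma}

\begin{proof}
For each element of $\cA+\cB+\cC$, select the lexicographically first triple representing it. Among the selected triples, the entries in two given positions are determined by their sum, since otherwise one triple could be made earlier by substitution. The three coordinate-plane projections of the set of selected triples therefore inject into the three sumsets on the right. By the Loomis--Whitney inequality \cite{LW}, the square of the size of a finite subset of $\Z^3$ is at most the product of the sizes of these projections.
\end{proof}

\section{The general argument}\label{sec:general}

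\subsection{The general irreducibility theorem}

\begin{theorem}\label{general}
Let $x$ be large, $y=x^{1/4}$ and $x^{-1/10}<c\leq1$. Let $\cP_0$ be a set of primes with
\begin{equation}\label{dense}
\sum_{y/2<p\leq y,\ p\in\cP_0}\log p\geq c\sum_{y/2<p\leq y}\log p.
\end{equation}
Let $\cS_0\subseteq\cS\subseteq[1,x]$ be non-empty sets of integers, where no prime of $\cP_0$ divides an element of $\cS$. Put
\[
\sigma=\frac{\#\cS}{x},\qquad \sigma_0=\frac{\#\cS_0}{\#\cS},\qquad K=\frac{1000\log^2x}{\sigma_0\sigma c^2}.
\]
Write $\cQ(t)$ for the set of squarefree $q\in(1,t]$ composed of primes from $\cP_0\cap[K^3,\infty)$. Assume one of the following conditions.
\begin{enumerate}
\item[(i)] We have $\displaystyle\sum_{q\in\cQ(\sqrt{x})}\frac{2^{\omega(q)}}{q}\geq\frac{10}{\sigma_0\sigma}$.
\item[(ii)] For some $Q$ we have $\displaystyle\sum_{q\in\cQ(Q)}\frac1q\geq\frac{10}{\sigma_0}$ and
\[
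\sum_{d\in\cQ(Q^2)}3^{\omega(d)}\max_{(b,d)=1}\left|\#\{s\in\cS:s\equiv b\bmod d\}-\frac{\#\cS}{\phi(d)}\right|\leq\frac{\sigma_0\#\cS}{2K}.
\]
\end{enumerate}
If $\cS_0=\cA+\cB$ for sets of non-negative integers with $2\leq\#\cA\leq\#\cB$, then
\[
\#\cB\leq\frac{2000\sqrt{x}\log^4x}{c^4}\qquad\text{and}\qquad
\#\cA\geq\frac{\sigma_0\sigma c^4\sqrt{x}}{2000\log^4x}.
\]
\end{theorem}

Condition (i) is the ``Sieve Controls Size'' condition of \cite{EH}. Their ``Bombieri--Vinogradov'' condition implies (ii), since on squarefree $d$ their weight $\tau_3(d)^{1+\log K/\log3}$ equals $(3K)^{\omega(d)}$. They also assume \eqref{dense} for every $y\in[x^{1/10},x^{1/2}]$.

\subsection{Deduction of Theorem \ref{general}}

We state the estimates we need, and prove them in the next subsection. In all three, $\cA,\cB\subseteq[0,x]$ are sets of integers and $k=\#\cA\geq2$.

\begin{proposition}\label{interval}
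Let $\cQ$ be a set of squarefree numbers $q\leq\sqrt{x}$, each coprime to every element of $\cA+\cB$. Then
\[
\#\cB\,\Biggl(\sum_{q\in\cQ}\frac{k^{\omega(q)}}{q}\Biggr)^2\leq3x\sum_{q\in\cQ}\prod_{p\mid q}\frac{r(p)}{p}.
\]
\end{proposition}

\begin{corollary}\label{large}
Let $x$ be large, and let $\cP_0$ satisfy \eqref{dense} with $y=x^{1/4}$ and $x^{-1/10}<c\leq1$. If no prime of $\cP_0$ divides an element of $\cA+\cB$, then
\[
\#\cB\leq\frac{27x\log^2x}{c^2k^2}+\frac{1728\sqrt{x}\log^4x}{c^4}.
\]
\end{corollary}

\begin{proposition}\label{inside}
Let $\cQ$ be a finite non-empty set of squarefree numbers greater than $1$, such that $\cD=\cQ\cup\{1\}$ is closed under taking divisors. Suppose that each $q\in\cQ$ is coprime to every element of $\cA+\cB$ and has no exceptional prime factor. For any random integer $n$, put
\[
\Delta(d)=\max_{(b,d)=1}\left|\Prob(n\equiv b\bmod d)-\frac1{\phi(d)}\right|,\quad
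R=\sum_{d,e\in\cD}\Delta([d,e]),\quad H=\sum_{q\in\cQ}\frac1{\phi(q)},
\]
where $[d,e]$ is the least common multiple. Then
\[
\Prob(n\in\cA+\cB)\leq\frac{9}{4H}+k\left(1+\frac1H\right)^2R.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}]
We have $\cA,\cB\subseteq[0,x]$ and
\begin{equation}\label{cover}
k\,\#\cB\geq\#\cS_0=\sigma_0\sigma x.
\end{equation}
If $k>K$, the first term in Corollary \ref{large} is at most $0.027\,\sigma_0\sigma x/k\leq0.027\,\#\cB$. Moving it to the left gives the bound for $\#\cB$, and \eqref{cover} then gives the bound for $\#\cA$.

It remains to rule out $k\leq K$. Let $T\geq10$ be the sum in (i) or the first sum in (ii), according to which condition is assumed. The multiples of a prime $p$ contribute at most $2(1+T)/p$ to $T$. By \eqref{exceptional} with $z=K^3$, deleting all $q$ with an exceptional prime factor therefore costs at most $2(1+T)(\log x)/K\leq T/10$. Let $\cQ$ be the set of $q$ that remain.
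\begin{itemize}
\item In case (i), we have $k^{\omega(q)}\geq(k/2)2^{\omega(q)}$ for $q\in\cQ$, and $r(p)=k$ for $p\mid q$. Proposition \ref{interval} gives
\[
\#\cB\leq\frac{3x}{\sum_{q\in\cQ}k^{\omega(q)}/q}\leq\frac{2\sigma_0\sigma x}{3k},
\]
contrary to \eqref{cover}.
\item In case (ii), apply Proposition \ref{inside} with $n$ uniform on $\cS$. Here $H\geq9/\sigma_0\geq9$. A squarefree $\ell$ equals $[d,e]$ for at most $3^{\omega(\ell)}$ pairs, and $\Delta(1)=0$, so $R\leq\sigma_0/(2K)$. We reach the contradiction
\[
\sigma_0=\Prob(n\in\cA+\cB)\leq\frac{\sigma_0}{4}+\left(\frac{10}{9}\right)^2\frac{\sigma_0}{2}<\sigma_0.\qedhere
\]
\end{itemize}
\end{proof}

\subsection{Proofs of the estimates}

\begin{proof}[Proof of Proposition \ref{interval}]
Put
\[
f_p(n)=\frac kp-\#\{a\in\cA:p\mid n+a\},\qquad f_q=\prod_{p\mid q}f_p,\qquad F=\sum_{q\in\cQ}f_q.
\]
On $\cB$, the function $F$ takes the constant value $\sum_{q\in\cQ}k^{\omega(q)}/q$.

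Modulo $p$, the function $f_p$ has mean $0$ and mean square $r(p)/p-k^2/p^2$. By the Chinese remainder theorem, $f_qf_{q'}$ has mean $0$ if $q\neq q'$, and mean at most $\prod_{p\mid q}r(p)/p$ if $q=q'$. It has period $qq'\leq x$, so Lemma \ref{fejer} gives
\[
\frac1{3x}\sum_{b\in\cB}F(b)^2\leq\sum_{n\in\Z}w(n)F(n)^2\leq\sum_{q\in\cQ}\prod_{p\mid q}\frac{r(p)}p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
Let $\cI=\cP_0\cap(y/2,y]$ and $L=\sum_{p\in\cI}1/p$. For large $y$ we have $\sum_{y/2<p\leq y}\log p\geq y/4$, by the prime number theorem. Hence \eqref{dense} gives $L\geq c/(4\log y)=c/\log x$, and in particular $yL\geq6$. Since $(y/2)^5>x$, a non-zero difference of elements of $\cA$ has at most four prime factors in $\cI$. Therefore $\sum_{p\in\cI}r(p)/p\leq kL+8k^2/y$.

Let $\cQ$ consist of the products of two distinct primes of $\cI$. Then
\[
\sum_{q\in\cQ}\frac{k^2}{q}\geq\frac{k^2}{2}\left(L^2-\frac{2L}{y}\right)\geq\frac{k^2L^2}{3}
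\]
and
\[
\sum_{q\in\cQ}\prod_{p\mid q}\frac{r(p)}p\leq\frac12\left(kL+\frac{8k^2}{y}\right)^2\leq k^2L^2+\frac{64k^4}{y^2}.
\]
Proposition \ref{interval} yields $\#\cB\leq27x/(kL)^2+1728\sqrt{x}/L^4$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inside}]
Put
\[
g_p(t)=\frac1{p-1}-\mathbf{1}_{p\mid t},\qquad W(t)=\sum_{q\in\cQ}\prod_{p\mid q}g_p(t),
\]
so that $W=H$ on $\cA+\cB$. Fix $a\in\cA$, and let $h,h'$ run over the $m=k-1$ non-zero elements of $\cA-a$. The function
\[
F(t)=\sum_hW(t+h)
\]
equals $mH$ on $a+\cB$. Hence $\Prob(n\in a+\cB)\leq\E F(n)^2/(mH)^2$.

First let $t$ be uniform on the reduced classes modulo the least common multiple of $\cQ$. Its residues modulo the different primes $p$ involved are independent. No such $p$ is exceptional, so the shifts $h$ are distinct and non-zero modulo $p$. Thus $p-1\geq m$, and
\[
\E g_p(t+h)=0,\qquad \E g_p(t+h)g_p(t+h')=\frac{\mathbf{1}_{h=h'}}{p-1}-\frac1{(p-1)^2}.
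\]
When we expand $F(t)^2$, the terms coming from different $q$ have mean zero. As $\phi(q)\geq m$ for $q\in\cQ$, we obtain
\[
\E F(t)^2\leq\sum_{q\in\cQ}\left(\frac{m}{\phi(q)}+\frac{m(m-1)}{\phi(q)^2}\right)\leq(2m-1)H.
\]

To pass from $t$ to $n$, multiply out the products in $W$. This gives
\[
W(t)=\sum_{d\in\cD}\lambda_d\mathbf{1}_{d\mid t},\qquad|\lambda_d|=\sum_{q\in\cQ,\ d\mid q}\frac1{\phi(q/d)}\leq1+H.
\]
The conditions $d\mid t+h$ and $e\mid t+h'$ are either incompatible or define a single reduced class modulo $[d,e]$. Consequently $\E F(n)^2\leq\E F(t)^2+m^2(1+H)^2R$, and
\[
\Prob(n\in a+\cB)\leq\frac{2m-1}{m^2H}+\left(1+\frac1H\right)^2R.
\]
Now sum over $a\in\cA$, noting that $k(2m-1)/m^2=2+1/m-1/m^2\leq9/4$.
\end{proof}

This completes the proof of Theorem \ref{general}.

\section{Proofs of Theorem \ref{smooth} and Corollary \ref{ternary}, the smooth numbers}

Let $x$ be large, put $Y=(\frac12\log x)^{250}$ and $z=(2x)^{1/100}$, and write $\cA_x=\cA\cap[1,x]$, and similarly for other sets. Every $Y$-smooth integer in $(\sqrt{x},x]$ belongs to $\cS$.

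We need only the following standard count, for $X=\sqrt{x}$ and $X=x$:
\begin{equation}\label{count}
\#\{\sqrt X<n\leq X:n\text{ is $Y$-smooth}\}\geq X^{1-1/250+o(1)}.
\end{equation}
To see it, multiply together $j=\lfloor\log X/\log Y\rfloor$ primes up to $Y$. This produces at least $(\pi(Y)/j)^j$ distinct integers up to $X$. Here $\pi(Y)/j\geq Y^{1-1/250+o(1)}$ and $Y^j=X^{1+o(1)}$, and at most $\sqrt X$ of the integers are too small.

\begin{proof}[Proof of Theorem \ref{smooth}]
By symmetry it suffices to bound $\#\cB_x$. Put $k=\#\cA_x\geq2$. For large $x$, no prime above $z$ divides an element of $\cA_x+\cB_x$, so Corollary \ref{large} applies with $c=1$. We are done unless its first term is the larger one. In that case $k\,\#\cB_x\ll x(\log x)^2/k$. Since $\cA_x+\cB_x$ contains every $Y$-smooth integer in $(\sqrt{x},x]$, it follows from \eqref{count} that
\begin{equation}\label{smallk}
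k\leq x^{1/250+o(1)}.
\end{equation}
We shall show that this is impossible.

Let $\cQ$ be the set of primes in $(z,x^{1/8}]$ that are not exceptional for $\cA_x$. By Mertens' theorem, \eqref{exceptional} and \eqref{smallk},
\[
H=\sum_{p\in\cQ}\frac1{p-1}=\log\frac{100}{8}+o(1)>\frac52.
\]
Let $\cU$ be the set of $Y$-smooth integers in $(x^{1/4},x^{1/2}]$, and let $n=uv$ with $u,v$ independent and uniform on $\cU$. Then $n$ always lies in $\cA_x+\cB_x$, so Proposition \ref{inside} gives
\begin{equation}\label{absurd}
1\leq\frac9{10}+2kR.
\end{equation}

To estimate $R$, write $\alpha(\chi)$ for the mean of a Dirichlet character $\chi$ on $\cU$, so that $\E\chi(n)=\alpha(\chi)^2$. We have $R\leq3\sum_\ell\Delta(\ell)$, where $\ell\leq x^{1/4}$ runs over the products of one or two distinct primes of $\cQ$. These $\ell$ are coprime to all elements of $\cU$. By orthogonality of characters,
\[
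\Delta(\ell)\leq\frac1{\phi(\ell)}\sum_{\chi\bmod\ell,\ \chi\neq\chi_0}|\alpha(\chi)|^2,
\]
and we may replace each $\chi$ by the primitive character inducing it. Its conductor exceeds $z$, and the sum of $1/\phi(\ell)$ over those $\ell$ divisible by this conductor is at most $(1+H)/(z-1)$. Thus
\[
R\ll\frac1z\sum_{\chi}{}^{*}\,|\alpha(\chi)|^2,
\]
where the sum is over all primitive characters of conductor at most $x^{1/4}$.

Let $w$ be the weight of Lemma \ref{fejer}, with $\sqrt{x}$ in place of $x$. For distinct characters $\chi,\psi$ in this sum, $\chi\overline{\psi}$ is a non-principal character to a modulus at most $\sqrt{x}$. So these characters are orthogonal in $\ell^2(w)$, and their norms are at most $1$. Bessel's inequality, applied to the function equal to $1/(w(u)\#\cU)$ at $u\in\cU$ and to $0$ elsewhere, gives
\[
\sum_{\chi}{}^{*}\,|\alpha(\chi)|^2\leq\frac1{(\#\cU)^2}\sum_{u\in\cU}\frac1{w(u)}\leq\frac{3\sqrt{x}}{\#\cU}\leq x^{1/500+o(1)},
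\]
by \eqref{count}. Hence $kR\leq x^{1/250+1/500-1/100+o(1)}=o(1)$, which contradicts \eqref{absurd}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ternary}]
Suppose that $\cS\sim\cA+\cB+\cC$. Apply Theorem \ref{smooth} at $2x$ to each of the three ways of bracketing the summands. It shows that $\cA_x+\cB_x$, $\cA_x+\cC_x$ and $\cB_x+\cC_x$ each have $O(\sqrt{x}\log^4x)$ elements. By Lemma \ref{ruzsa},
\[
\#(\cA_x+\cB_x+\cC_x)\ll x^{3/4}\log^6x.
\]
But this sumset contains every $Y$-smooth integer in $(\sqrt{x},x]$, contrary to \eqref{count}.
\end{proof}

\end{document}
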